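\documentclass[a4paper,11pt]{article}

\usepackage[scale=0.72]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\e}{\mathbb{E}}
\DeclareMathOperator{\p}{\mathbb{P}}

\title{\bfseries The Longest Queue on a Dynamic Regular Hypergraph:\\ a Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Tasks arrive at rate $\lambda$ at each of $n$ unit rate servers and join a shortest neighbouring queue, while the hypergraph that defines the neighbourhoods is rewired by random swaps at speed $\kappa$. Fernley and Gerencs\'er found that, for small $\lambda$, the longest queue seen in polynomial time has order
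\[
\log\log n+\frac{\log n}{\log(2+\kappa)}.
\]
We give a short, self-contained proof, which moreover works for every $\lambda<1$. The upper bound counts tasks by the position in which they join a queue, and rests on the observation that pairs of long queues cannot be broken up more often than they are formed.
\end{abstract}

\refstepcounter{section}
When each task joins the shorter of two queues sampled afresh from $n$, queue lengths have a doubly exponential tail in the large $n$ limit \cite{VDK96,Mit01}, and the longest queue has order $\log\log n$ \cite{LM06}. When the two queues always come from a fixed matching, the order is $\log n$. Fernley and Gerencs\'er \cite{FG25} connected these extremes with the following model.

\begin{definition}[Supermarket model]
Let $\Gamma_t(v)$ be the union of the hyperedges that contain $v\in[n]$ at time $t$. Each vertex $v$ holds a queue of length $Q^{(v)}_t$, a service clock of rate $1$ and an arrival clock of rate $\lambda$. A ring of the service clock removes the task at the front of the queue, if there is one. A ring of the arrival clock creates a task, which joins a shortest queue in $\Gamma_t(v)$. Each task breaks ties by its own uniformly random ordering of $[n]$.
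\end{definition}

\begin{definition}[Dynamic equal partition]\label{def_partition}
Let $2r$ divide $n$. The hyperedges are the blocks of a partition of $[n]$ into sets of size $2r$. Every ordered pair $(u,w)\in[n]^2$ has a swap clock of rate $\kappa/n$, and when it rings $u$ and $w$ exchange places.
\end{definition}

All clocks are independent Poisson processes. The main theorem of \cite{FG25} gives the order of the longest queue at every speed $\kappa$. Its proof explores the history of a queue backwards in time and compares the exploration with a branching process, which is subcritical for small $\lambda$. It then needs a tail estimate for the $n=\infty$ system, high moments of the empirical queue length distribution, and a mixing bound that draws on the random transposition shuffle.

We replace all of this by a layered induction on the heights of tasks. That method is due to Azar, Broder, Karlin and Upfal \cite{ABKU99}, and was developed further for balls and bins with deletions in \cite{CFM98}. The device of letting old tasks depart, and then counting the new ones that join long queues, is used by Luczak and McDiarmid \cite[Section 7]{LM06}.

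Bounds of a similar shape are known for balls and bins on regular graphs \cite{KP06} and on dynamic hypergraphs \cite{GMP23}. Both papers point out that layered induction relies on the choices being independent and uniform, and both use witness trees instead. The step that we add, Lemma \ref{lem_count}, makes the induction work here by keeping account of the adjacent pairs of long queues that swaps create and destroy.

\section{Main results}

Throughout we write
\[
h:=\log\log n+\frac{\log n}{\log(2+\kappa)}.
\]

\begin{theorem}\label{thm_main}
Fix $C>0$, an integer $r\geq1$ and $\lambda\in(0,1)$. There are constants $c_1,c_2>0$ such that, for any speeds $\kappa=\kappa(n)\in[0,\infty)$, the supermarket model on the dynamic equal partition satisfies
\[
\p\left(c_1h\leq\max_{t\in[0,n^C]}\max_{v\in[n]}Q^{(v)}_t\leq c_2h\right)\rightarrow1
\qquad\text{as }n\to\infty.
\]
The system may start from a stationary law, or from empty queues and any partition.
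\end{theorem}

The order of $h$ is $\log n$ for $\kappa=O(1)$, it is $\log\log n$ for $\kappa=n^{\Omega(1/\log\log n)}$, and in between it is $\log n/\log\kappa$. These are the three cases of \cite[Theorem 2.1]{FG25}, which is stated for sufficiently small $\lambda$. We cover both initial conditions because both occur in the proof given there. The further results of that paper, on mixing and chaos, are neither used nor reproved here.

\subsection{Higher degree}

\begin{definition}[Dynamic $d$-regular hypergraph]\label{def_hypergraph}
Run $d$ partitions as in Definition \ref{def_partition}, with independent swap clocks, and take all of their blocks as hyperedges.
\end{definition}

\begin{proposition}\label{prop_general}
For each fixed $d\geq1$, the conclusion of Theorem \ref{thm_main} is also true on the hypergraph of Definition \ref{def_hypergraph}.
\end{proposition}

This extends \cite[Proposition 2.10(a)]{FG25} in the same way. General $d$ costs nothing, so we work with it from now on. Every neighbourhood then has at most
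\[
m:=1+d(2r-1)\geq2
\]
vertices. Implied constants may depend on $C,r,d,\lambda$, but never on $n$, $\kappa$, the time or the queue level under consideration.

\section{Sojourn times and counts}

The upper bound has just two probabilistic ingredients, both standard. The first says that tasks do not stay long.

\begin{lemma}\label{lem_sojourn}
Let $\delta=1-\sqrt\lambda$. From an empty or stationary start, and for any $t,\tau\geq0$,
\[
\p(\text{some task present at time $t$ is still present at time $t+\tau$})\leq\frac n\delta e^{-\delta\tau}.
\]
\end{lemma}

\begin{proof}
Put $\theta=\lambda^{-1/2}$ and $V_t=\sum_v\theta^{Q^{(v)}_t}$. Swaps do not change $V$, and a task arriving at $v$ joins a queue no longer than that of $v$. So the drift of $V$ is at most
\[
\lambda(\theta-1)V-(1-\theta^{-1})(V-n)=-\delta^2V+\delta n.
\]
In particular a stationary law exists, by Foster's criterion. As $V$ grows by at most a factor $\theta$ per arrival, Dynkin's formula applies and gives
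\[
\e(V_t\mid V_0)\leq e^{-\delta^2t}V_0+(1-e^{-\delta^2t})\,n/\delta.
\]
From the empty start this shows $\e V_t\leq n/\delta$. At stationarity we get the same bound by letting $t\to\infty$ and then $R\to\infty$ in
$\e(V_0\wedge R)=\e(V_t\wedge R)\leq\e\big((e^{-\delta^2t}V_0)\wedge R\big)+n/\delta$.

The service clock at $v$ rings $Z_v\sim{\rm Pois}(\tau)$ times in $(t,t+\tau]$, independently of $Q_t$. The probability in question is therefore at most
\[
\sum_v\p\big(Z_v<Q^{(v)}_t\big)\leq\sum_v\e\theta^{Q^{(v)}_t-Z_v}=e^{-\delta\tau}\e V_t.\qedhere
\]
\end{proof}

The second is the exponential martingale bound, which compares a count with its integrated rate. See \cite{DN08} for an account of this technique.

\begin{lemma}\label{lem_martingale}
Suppose that at each time some clocks are marked, by a rule that depends only on the strict past. Let $\xi$ be the number of rings of marked clocks in a fixed bounded interval, and $\Lambda$ the integral of their total rate over that interval. For any $s\in\mathbb R$ and $x>0$, with probability at least $1-e^{-x}$,
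\[
s\xi\leq(e^s-1)\Lambda+x.
\]
\end{lemma}

\begin{proof}
Let $\xi_t$ and $\Lambda_t$ be the values accumulated by time $t$. The process $\exp(s\xi_t-(e^s-1)\Lambda_t)$ is multiplied by $e^s$ at rate $\Lambda'_t$, and between jumps has logarithmic derivative $-(e^s-1)\Lambda'_t$. It is thus a non-negative local martingale started at $1$, so its mean is at most $1$. Apply Markov's inequality.
\end{proof}

\section{Lower bounds on the longest queue}

The two terms of $h$ come from the two mechanisms identified in \cite[Section 4]{FG25}: a burst of arrivals before a neighbourhood changes, and an arrival to a neighbourhood whose queues are all long already. We bound their probabilities uniformly in the starting state, so that trials can be repeated without any mixing estimate.

\begin{proposition}\label{prop_burst}
From any initial state, with high probability some queue reaches length $\Omega(\log n/\log(2+\kappa))$ by time $n^C$.
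\end{proposition}

\begin{proof}
Call a ring of a service or swap clock an \emph{interruption} if it involves a vertex currently in $\Gamma_t(1)$. Whatever the past, the next arrival at vertex $1$ precedes the next interruption with probability at least
\[
q:=\frac{\lambda}{\lambda+m+2dm\kappa}.
\]
Divide the arrivals at vertex $1$ into consecutive batches of size
\[
j:=1+\left\lfloor\frac{C\log n}{2\log(1/q)}\right\rfloor.
\]
Given the past at its first arrival, a batch finishes without interruption with probability at least $q^{j-1}\geq n^{-C/2}$. So with high probability one of the first $\lceil n^{2C/3}\rceil$ batches does so. Since $j=O(\log n)$, with high probability all of these batches finish by time $n^C$.

An uninterrupted batch puts $j$ tasks into at most $m$ queues, none of which is served meanwhile. One of them reaches length $j/m$, and $\log(1/q)=O(\log(2+\kappa))$.
\end{proof}

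\begin{lemma}\label{lem_sets}
Condition on the whole trajectory of the hypergraph, and let $p=e^{-m}(1-e^{-\lambda/m})$. For any $S\subseteq[n]$, $t\geq0$ and integer $k\geq0$,
\[
\p\left(Q^{(v)}_{t+k}\geq k\text{ for all }v\in S\;\middle|\;\text{history to time }t\right)\geq p^{|S|(m^k-1)}.
\]
\end{lemma}

\begin{proof}
Call a task arriving at $v$ \emph{loyal} if its ordering puts $v$ first in the current neighbourhood of $v$. Loyal tasks arrive at the different vertices as independent Poisson processes of rate at least $\lambda/m$.

The case $k=0$ is trivial. To pass from $k$ to $k+1$, let $J=(t+k,t+k+1]$ and consider the following event $E$:
\begin{itemize}
\item a loyal task arrives at every $v\in S$ during $J$, the first one at time $\tau_v$, say;
\item no service clock in $S':=\bigcup_{v\in S}\Gamma_{\tau_v}(v)$ rings during $J$.
\end{itemize}
Since $|S'|\leq m|S|$, we have $\p(E)\geq p^{|S|}$. Both $E$ and $S'$ are determined by the clocks and orderings in $J$, so they are independent of the history to time $t+k$.

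Suppose that $E$ occurs and that all queues in $S'$ have length at least $k$ at time $t+k$. None of them decreases during $J$. Hence at time $\tau_v$ the queue at $v$ either exceeds $k$ already, or is a shortest one in its neighbourhood and receives the loyal task. So all queues in $S$ have length at least $k+1$ at the end of $J$. By the induction hypothesis for $S'$, this has probability at least
\[
p^{|S|}\,p^{m|S|(m^k-1)}\geq p^{|S|(m^{k+1}-1)}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor_lower}
From any initial state, with high probability some queue reaches length $\Omega(h)$ by time $n^C$.
\end{corollary}

\begin{proof}
Take $S=\{1\}$ and $k=\lfloor\frac12\log_m\log n\rfloor$. In each of $\lfloor n^C/k\rfloor$ consecutive intervals of length $k$, queue $1$ reaches length $k$ with conditional probability at least $p^{\sqrt{\log n}}=n^{-o(1)}$. With high probability it does so at least once. Combine this with Proposition \ref{prop_burst}.
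\end{proof}

\section{Upper bounds on the longest queue}

As in \cite[Proposition 5.1]{FG25}, cut each block of the first partition into $r$ \emph{pairs}, and let swapping vertices exchange their places in the pairs too. A task then joins a queue no longer than either queue of the pair at which it arrived. This is all that we use about the hypergraph, and ``swap'' now refers to the first partition only.

The \emph{height} of a task is its position in the queue at the moment it joins, the front being position $1$. Tasks only move forwards, so a task in position $k$ has height at least $k$.

We bound the queues on one interval $[t,t+1]$ at a time. Let $L=\lceil\log^2n\rceil$; in the stationary case, shift time so that $t\geq L^2$. For $1\leq k\leq L$ define shrinking windows
\[
I_k:=(t_k,t+1],\qquad t_k:=\big(t-(L-k)L\big)\vee0,
\]
and let
\[
N_k:=\text{the number of tasks of height at least $k$ that arrive during $I_k$}.
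\]
For $k<L$, either $t_{k+1}=t_k+L$ or the system is empty at time $t_k=0$. So by Lemma \ref{lem_sojourn}, except with probability $Lne^{-\delta L}/\delta=o(n^{-C})$,
\begin{equation}\label{eq_fresh}
\text{for all $k<L$, every task present at some time in $[t_{k+1},t+1]$ arrived during $I_k$.}
\end{equation}

Given a level $k<L$, call a vertex \emph{high} if its queue has length at least $k$. Call a pair \emph{high} if both of its vertices are high, and \emph{low} if neither is. Let $X_k$ and $Y_k$ be the current numbers of high vertices and of high pairs, so that $2Y_k\leq X_k$. We follow four counts over the window $I_{k+1}$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
count & events counted & rate\\\hline
$N_{k+1}$ & arrivals of height at least $k+1$ & at most $2\lambda Y_k$\\
$D_k$ & services at high vertices & exactly $X_k$\\
$B_k$ & swaps $(u,w)$ with $u$ in a high pair & exactly $2\kappa Y_k$\\
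$F_k$ & swaps $(u,w)$ with neither $u$ nor $w$ in a low pair & at most $4\kappa X_k^2/n$
\end{tabular}
\end{center}
The first rate bound holds because such a task must arrive at a high pair, and the last because at most $2X_k$ vertices lie outside low pairs. One should think of $B_k$ as counting attempts to break a high pair, and of $F_k$ as counting chances to form one. The next lemma is deterministic.

\begin{lemma}\label{lem_count}
If \eqref{eq_fresh} holds, then for every $k<L$
\[
X_k\leq N_k\ \text{ throughout }I_{k+1},\qquad D_k\leq N_k,\qquad B_k\leq N_k+F_k.
\]
\end{lemma}

\begin{proof}
By \eqref{eq_fresh}, at most $N_k$ different tasks occupy position $k$ of some queue during $[t_{k+1},t+1]$. Each high vertex holds one of them, and each service at a high vertex moves one of them out of position $k$ for good. This gives the first two claims.

For the third, we check that the increments at any swap $(u,w)$ satisfy
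\[
\Delta Y_k\leq\Delta F_k-\Delta B_k.
\]
\begin{itemize}
\item Suppose that $u$ or $w$ is in a low pair, so $\Delta F_k=0$. After the swap neither of them is in a high pair, so $\Delta Y_k\leq-\Delta B_k$.
\item Otherwise $\Delta F_k=1$. If both or neither of $u,w$ are high, then $\Delta Y_k=0$. If exactly one is high, then at most one high pair is created, and any high pair containing $u$ is destroyed. Either way $\Delta Y_k\leq1-\Delta B_k$.
\end{itemize}
Apart from swaps, $Y_k$ can increase only when a task joins in position $k$, and then by at most $1$. Also, each pair that is high at time $t_{k+1}$ holds a task already in position $k$. The starting value of $Y_k$ and these increases therefore total at most $N_k$. Hence the final value of $Y_k$, which is non-negative, is at most $N_k+F_k-B_k$.
\end{proof}

It remains to exchange each count for its integrated rate and to solve the resulting recursion.

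\begin{proof}[Proof of Theorem \ref{thm_main} and Proposition \ref{prop_general}]
The lower bound is Corollary \ref{cor_lower}. For the upper bound, by a union bound over $\lceil n^C\rceil$ unit intervals, it suffices to show that with probability $1-o(n^{-C})$ all queues have length $O(h)$ throughout $[t,t+1]$.

\textbf{1.} We first fix a good event. Put $\epsilon=\frac14\log(1/\lambda)$ and $\gamma=(2+\kappa)\wedge\sqrt n$. Apply Lemma \ref{lem_martingale}, with $x=(C+1)\log n$ and each $s\in\{\epsilon,-\epsilon,\log\gamma\}$, to each of the at most $4L$ counts $N_k,D_k,B_k,F_k$. Note that $e^\epsilon-1\leq\epsilon e^\epsilon$ and $1-e^{-\epsilon}\geq\epsilon e^{-\epsilon}$. So with probability $1-o(n^{-C})$ we have \eqref{eq_fresh} and, for every one of these counts $\xi$ with its integrated rate $\Lambda$,
\begin{gather}
\xi\leq e^\epsilon\Lambda+O(\log n),\qquad\Lambda\leq e^\epsilon\xi+O(\log n),\label{eq_compare}\\
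\xi\log\gamma\leq\gamma\Lambda+O(\log n).\label{eq_rare}
\end{gather}
The rest of the argument is a deterministic calculation on this event.

\textbf{2.} Next we derive the recursion. Fix $k<L$, write $M_k=N_k+\log n$, and let all integrals be over $I_{k+1}$. We use \eqref{eq_compare} and Lemma \ref{lem_count} repeatedly. From $D_k\leq N_k$ we get $\int X_k\leq e^\epsilon N_k+O(\log n)$. Since $2Y_k\leq X_k$ and $e^{2\epsilon}\lambda=\sqrt\lambda$, it follows that
\begin{equation}\label{eq_geometric}
N_{k+1}\leq2e^\epsilon\lambda\int Y_k+O(\log n)\leq\sqrt\lambda\,N_k+O(\log n).
\end{equation}
From $X_k\leq N_k$ we get $\int X_k^2\leq N_k\int X_k=O(M_k^2)$. So $B_k\leq N_k+F_k$ gives
\[
\kappa\int Y_k=O(B_k+\log n)=O(M_k+F_k)=O\left(M_k+\frac{\kappa M_k^2}{n}\right).
\]
Adding $2\int Y_k\leq\int X_k=O(M_k)$ and dividing by $2+\kappa$, we obtain
\begin{equation}\label{eq_pairs}
\int Y_k=O\left(\frac{M_k}{2+\kappa}+\frac{M_k^2}{n}\right).
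\end{equation}
We may insert this into the first inequality of \eqref{eq_geometric}. Let $\rho=(1+\sqrt\lambda)/2<1$ and let $A\geq2$ be a large enough constant. Whenever $N_k$ and $N_{k+1}$ both exceed $A\log n$, the logarithmic errors can be absorbed, leaving
\begin{equation}\label{eq_recursion}
N_{k+1}\leq\rho N_k\qquad\text{and}\qquad N_{k+1}\leq AN_k\left(\frac1{2+\kappa}\vee\frac{N_k}n\right).
\end{equation}

\textbf{3.} Let $K$ be the first level with $N_K\leq A\log n$, or $K=L$ if there is none. By \eqref{eq_recursion} the numbers $z_k:=AN_k/n$, for $k<K$, decrease at least geometrically, and they all exceed $1/n$. By \eqref{eq_compare} we have $z_1=O(L^2)$, so only $O(\log\log n)$ of them exceed $1/2$. Each later step satisfies
\[
z_{k+1}\leq z_k^2\qquad\text{or}\qquad z_{k+1}\leq\left(\rho\wedge\frac A{2+\kappa}\right)z_k.
\]
Between $1/2$ and $1/n$ there is room for at most $\log_2\log_2n$ steps of the first kind, and for $O(\log n/\log(2+\kappa))$ steps of the second. For the latter, use the factor $\rho$ if $2+\kappa\leq A^2$, and otherwise use $A/(2+\kappa)\leq(2+\kappa)^{-1/2}$. Hence $K=O(h)$. In particular, for large $n$ we have $K+2\leq L$, and so $N_K\leq A\log n$.

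\textbf{4.} One more level finishes the proof. Since $M_K=O(\log n)$, \eqref{eq_pairs} shows that the integrated rate of $N_{K+1}$ is $O(\gamma^{-1}\log n)$. Then \eqref{eq_rare} gives
\[
N_{K+1}=O\left(\frac{\log n}{\log\gamma}\right)=O\left(1+\frac{\log n}{\log(2+\kappa)}\right).
\]
By \eqref{eq_fresh}, every task in a position beyond $K$ at some time in $[t,t+1]$ is counted by $N_{K+1}$. So during this interval no queue is longer than $K+N_{K+1}=O(h)$.
\end{proof}

\begin{thebibliography}{ABKU99}

\bibitem[ABKU99]{ABKU99}
Y. Azar, A. Z. Broder, A. R. Karlin and E. Upfal, \emph{Balanced allocations}, SIAM J. Comput. \textbf{29} (1999), 180--200.

\bibitem[CFM$^+$98]{CFM98}
R. Cole, A. Frieze, B. M. Maggs, M. Mitzenmacher, A. W. Richa, R. Sitaraman and E. Upfal, \emph{On balls and bins with deletions}, Randomization and Approximation Techniques in Computer Science (RANDOM 1998), Springer, 1998, 145--158.

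\bibitem[DN08]{DN08}
R. W. R. Darling and J. R. Norris, \emph{Differential equation approximations for Markov chains}, Probab. Surv. \textbf{5} (2008), 37--79.

\bibitem[FG25]{FG25}
J. Fernley and B. Gerencs\'er, \emph{The supermarket model on a dynamic regular hypergraph}, arXiv:2507.03931 (2025).

\bibitem[GMP23]{GMP23}
C. Greenhill, B. Mans and A. Pourmiri, \emph{Balanced allocation on hypergraphs}, J. Comput. System Sci. \textbf{138} (2023), 103459.

\bibitem[KP06]{KP06}
K. Kenthapadi and R. Panigrahy, \emph{Balanced allocation on graphs}, Proc. 17th ACM--SIAM Symposium on Discrete Algorithms, 2006; arXiv:cs/0510086.

\bibitem[LM06]{LM06}
M. J. Luczak and C. McDiarmid, \emph{On the maximum queue length in the supermarket model}, Ann. Probab. \textbf{34} (2006), 493--527.

\bibitem[Mit01]{Mit01}
M. Mitzenmacher, \emph{The power of two choices in randomized load balancing}, IEEE Trans. Parallel Distrib. Syst. \textbf{12} (2001), 1094--1104.

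\bibitem[VDK96]{VDK96}
N. D. Vvedenskaya, R. L. Dobrushin and F. I. Karpelevich, \emph{Queueing system with selection of the shortest of two queues: an asymptotic approach}, Probl. Inf. Transm. \textbf{32} (1996), 15--27.

\end{thebibliography}

\end{document}
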